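\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Res}{Res}

\begin{document}

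\title{Exact Asymptotics and Rigidity for Inverse Determinant Sums of Matrix Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vehkalahti, Lu and Luzzi found the growth exponent of the inverse determinant sum of an order in a division algebra with rational or complex quadratic center, given enough receive antennas. We prove an asymptotic formula with a power-saving error term. It holds for every full lattice with non-vanishing determinant in a complex, real or quaternionic matrix space, for every positive power of the determinant, and for every shaping norm. We also prove a converse. Above a critical power, a full lattice has the smallest possible order of growth exactly when it comes from a division algebra, or from the Hermitian elements of a division algebra with an involution of the second kind. Only finitely many classes of lattices have their normalized leading constant below a given bound, so an optimal lattice exists.
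\end{abstract}

\begin{IEEEkeywords}
space-time block codes, inverse determinant sums, non-vanishing determinant, division algebras, zeta functions, Lie groups, unipotent flows.
\end{IEEEkeywords}

\section{Introduction}

The subject of this paper is the sum of $|\det X|^{-m}$ over the nonzero points of norm at most $M$ in a lattice of complex $n\times n$ matrices. For $m=2n_r$ this sum controls the union bound for a space-time code carved from the lattice and received with $n_r$ antennas.

Vehkalahti, Lu and Luzzi \cite{VLL} proposed the sum as a design criterion. Their main theorem says that it is $M^{a+o(1)}$ for an order in a division algebra of index $n$. If the center is complex quadratic and $n_r\ge n$, then $a=2n^2-2n$. If the center is $\Q$ and $n_r\ge n/2$, then $a=n^2-2n$ or $a=n^2-n$, according as the algebra is or is not ramified at infinity. The order is a full lattice in $M_n(\C)$, $M_{n/2}(\Hh)$ or $M_n(\R)$ in the three cases.

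Their proof sorts the lattice points into cosets of the unit group, so it needs a ring structure. It does not tell whether a lattice without that structure can do as well. We move the whole lattice instead, by multiplying it on both sides by matrices of determinant one. We show that a lattice with non-vanishing determinant has a compact orbit under these maps. On the orbit we count points of small determinant by a spectral argument and points of large determinant by comparison with volume. Together the two counts give the asymptotic formula. For all other lattices, an equidistribution theorem shows that the sum grows faster.

\subsection{Contents of the paper}

Section \ref{players} fixes notation and describes two algebraic families of lattices. The three main theorems are stated in Section \ref{main}, and Section \ref{orders} evaluates their constants for orders. Section \ref{tools} quotes the ergodic theory that we need, and Section \ref{proofs} contains the proofs. A volume computation and a lemma on Lie algebras are left to the appendices.

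\subsection{Related work}

The sharpest earlier result on these sums that we know of is due to Luzzi and Vehkalahti \cite{LV}. They obtained the leading term in Theorem \ref{asym}(a) for Frobenius balls and for maximal orders whose right ideals are all principal. There is no error term in their formula. Their constant involves the Hey zeta function, a factor depending on the Lie group, and the covolume of the unit group, which they evaluate for quaternion algebras. Later papers treat quasi-orthogonal and number field lattices \cite{VL15} and the diversity-multiplexing gain trade-off (DMT) \cite{LVG,VL22}.

Kim and Oh \cite{KO} recently studied determinant values on lattices in $M_n(\R)$. They show that the two-sided orbit is closed or dense. They describe the closed orbits through Waterhouse's classification of twisted determinants \cite{Wat}, and they count determinant values in a fixed interval when the orbit is dense. The real case of Theorem \ref{rigid} is essentially contained in their work, and the quaternionic case is parallel to it. In $M_n(\C)$ the two-sided group is no longer maximal, and a complex quadratic field has to be recovered from a lattice that is given only as a $\Z$-module. Our asymptotic formula concerns compact orbits, which their counting theorems exclude.

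Several of our techniques are borrowed. The use of unipotent orbits to study values of forms goes back to Margulis \cite{Mar}, and to Borel and Prasad \cite{BP} over number fields. The lower bound in Section \ref{diverge} follows the method of \cite{DM,EMM}, along the same diagonal ray as in \cite{KO}. Counting on one level set goes back to \cite{DRS,EM}. We use the smoothing method of Gorodnik and Nevo \cite{GN12} and keep track of the level. Lemma \ref{mean} is a mean value formula of Siegel's type, proved by invariance as in \cite{Veech}. The series $Z_L$ below is a zeta function of the kind studied in \cite{SS}.

\subsection{Main contributions of this paper}

\begin{itemize}
\item An asymptotic formula with a power-saving error term for all full lattices with non-vanishing determinant, all $m>0$ and all norms. It includes the case of one receive antenna, where a logarithm appears in the complex and quaternionic spaces.
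\item A classification of the full lattices in $M_n(\C)$ and $M_{n/2}(\Hh)$ whose sums have minimal growth. These are exactly the lattices with non-vanishing determinant.
\item A finiteness theorem for the leading constant, which gives the existence of an optimal lattice.
\item A closed formula for the leading constant of an order, in every index.
\end{itemize}

\section{The Players}\label{players}

\subsection{Matrix spaces and their lattices}

Let $\K$ be $\R$, $\C$ or $\Hh$, let $\beta=\dim_\R\K$, and let $V=M_d(\K)$ with $d\ge2$. We embed $V$ in $M_n(\C)$ in the standard way, with $n=d$ for $\R$ and $\C$, and $n=2d$ for $\Hh$. The determinant and the Frobenius norm $\norm{\cdot}_F$ are those of $M_n(\C)$. (For $d=1$ the determinant is a power of the Frobenius norm up to a constant and a phase, and the problem is elementary.) Put
\[
k=\beta d^2,\qquad b=\beta d,\qquad a=k-b,\qquad m_0=b/n,
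\]
and let $\omega$ be the volume of the unit ball of $\K$:
\[
\begin{array}{c|ccccc}
V&k&a&b&m_0&\omega\\ \hline
M_n(\C)&2n^2&2n^2-2n&2n&2&\pi\\
M_n(\R)&n^2&n^2-n&n&1&2\\
M_{n/2}(\Hh)&n^2&n^2-2n&2n&2&\pi^2/2
\end{array}
\]
Lebesgue measure on $V$ refers to the real coordinates of the $d^2$ entries. We write $\nu(X)=|\det X|^{1/n}$. Multiplication by $X\in V$ on either side multiplies volumes by $\nu(X)^k$. The notation $f\ll g$ means $f=O(g)$.

A \emph{lattice} will always be a discrete subgroup $L\subset V$ of full rank $k$. Its covolume is $\Vol(L)$. It is \emph{NVD} (has non-vanishing determinant) if $\inf_{0\ne X\in L}|\det X|>0$. The lattices $L$ and $ALB$, with $A,B\in V$ invertible, are called \emph{equivalent}.

Fix any norm $\norm{\cdot}$ on the real vector space $V$, with closed unit ball $\B$. For real $m>0$ let
\[
S_L^m(M)=\sum_{0\neq X\in L,\ \norm{X}\le M}\frac1{|\det X|^m}.
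\]
A singular matrix contributes $+\infty$.

\begin{remark}
By the Skolem--Noether theorem, the regular representation of an order used in \cite{VLL} has the form $ALA^{-1}$, with $L\subset V$ and $A\in M_n(\C)$. It is therefore covered by the choice $\norm{X}=\norm{AXA^{-1}}_F$.
\end{remark}

\subsection{Level sets of the determinant}

Let $G=\{g\in V:\det g=1\}$. This is a connected noncompact simple Lie group with finite center. Put $D(X)=\det X$ for $\K=\R,\C$, and $D(X)=\sqrt{\det X}$ for $\K=\Hh$. Then $D$ is multiplicative and $|D|=\nu^d$. For $z\neq0$ in $D(V)$, the group $G$ acts simply transitively on $V_z=\{X:D(X)=z\}$ from either side.

The set $D(V)$ is $\R$, $\C$ or $[0,\infty)$. We let $dz$ be Lebesgue measure in the first two cases, and the image of Lebesgue measure on $\Hh$ under the absolute value in the third. Thus $\{|z|\le t^d\}$ always has measure $\omega t^b$.

\begin{lemma}\label{level}
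There are Radon measures $\ell_z$ on $V_z$, for $z\in D(V)$, with the following properties.
\begin{enumerate}
\item[(a)] $\int_Vf(X)\,dX=\int\ell_z(f)\,dz$, and $\ell_z(f)$ is continuous in $z$ if $f\in C_c(V)$.
\item[(b)] For invertible $A,B\in V$, we have $\int f(AXB)\,d\ell_z(X)=\nu(AB)^{-a}\ell_{D(AB)z}(f)$.
\item[(c)] The number $\kappa=\ell_0(\B)$ is positive and finite, and $\ell_z(\B)=\kappa+O(|z|^{1/3})$. The function $z\mapsto\ell_z(\B)$ is bounded and vanishes for large $|z|$.
\item[(d)] For the Frobenius norm on $V=M_n(\C)$, we have $\kappa=\pi^{n^2-1}/\big((n-1)!\,(n^2-n)!\big)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{applevel}.
\end{IEEEproof}

By (b), $dg=d\ell_1$ is a two-sided Haar measure on $G$. We denote it by $\vol_G$. For invertible $X\in V$, (b) also gives
\begin{equation}\label{ball}
\int_Gf(gX)\,dg=\frac{\ell_{D(X)}(f)}{\nu(X)^{a}},\qquad
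\vol_G\{g:\norm{gX}\le M\}=\Big(\frac{M}{\nu(X)}\Big)^{a}\ell_{D(X)/M^d}(\B).
\end{equation}

\subsection{Two algebraic families of lattices}

In what follows $F$ is $\Q$ if $\K=\R$ or $\Hh$, and a complex quadratic field if $\K=\C$. Subfields of $\C$ are identified with scalar matrices.

\begin{definition}
Let $L$ be a lattice, let $X_0\in L$ be invertible, and let $W$ be the $\Q$-span of $X_0^{-1}L$.
\begin{itemize}
\item $L$ is of \emph{type I} if, for some $X_0$ and $F$, the space $W$ is a division algebra of index $n$ with center $F$.
\item $L$ is of \emph{type II} if, for some $X_0$ and $F$, we have $W=\{x\in\D:\tau(x)=x\}$. Here $\D\subset M_n(\C)$ is a division algebra of index $n$, its center $E\subset\C$ is a quadratic extension of $F$, and $\tau$ is an anti-automorphism of order two which induces the nontrivial automorphism of $E/F$.
\end{itemize}
\end{definition}

Both types are NVD. Indeed, the determinant on $W$ is the reduced norm, so it maps $W\setminus\{0\}$ into $F\setminus\{0\}$. It has bounded denominators on $X_0^{-1}L$, and the integers of $F$ are discrete in $\C$. Orders and their ideals are of type I.

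\begin{exam}
Let $\xi=e^{i\pi/4}$. The matrices
\[
\begin{pmatrix}x_1+\xi x_2&(2+i)(x_3+\sqrt6\,\xi x_4)\\ x_3-\sqrt6\,\xi x_4&x_1-\xi x_2\end{pmatrix},\qquad x_j\in\Z[i],
\]
form a lattice in $M_2(\C)$ with determinant $x_1^2-ix_2^2-(2+i)(x_3^2-6ix_4^2)$. Modulo $2+i$, both $i$ and $6i$ equal the non-square $3\in\mathbb F_5$. Hence a zero of this form has all $x_j$ divisible by $2+i$, and by descent the lattice is NVD. The discriminant of the form is $6$ modulo squares in $\Q(i)$, whereas a multiple of a quaternion norm form has square discriminant. So the lattice is not of type I. By Theorem \ref{rigid} it is of type II.
\end{exam}

\section{The Growth of Inverse Determinant Sums of Full Lattices}\label{main}

\subsection{Inverse determinant sums of NVD lattices}

\begin{thm}\label{asym}
Let $L\subset V$ be an NVD lattice. For each $z\in D(L\setminus\{0\})$ the limit
\[
w_L(z)=\lim_{M\to\infty}\frac{|L\cap V_z\cap M\B|}{\kappa M^a}
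\]
exists, is positive, and does not depend on the norm. The series
\[
Z_L(m)=\sum_z w_L(z)\,|z|^{-mn/d}
\]
converges for $\Re m>m_0$. It continues meromorphically to $\Re m>m_0-1/n$, where its only pole is a simple one at $m_0$. For each real $m>0$ there is $\delta>0$ such that the following hold as $M\to\infty$.
\begin{enumerate}
\item[(a)] If $m>m_0$, then
\[
S_L^m(M)=\kappa Z_L(m)M^a+O(M^{a-\delta}).
\]
\item[(b)] If $m=m_0$, then for some constant $c$
\[
S_L^m(M)=\frac{\kappa\,\omega\, b}{\Vol(L)}M^a\log M+cM^a+O(M^{a-\delta}).
\]
\item[(c)] If $m<m_0$, then $I_m=\int_\B|\det X|^{-m}dX$ is finite and
\[
S_L^m(M)=\frac{I_m}{\Vol(L)}M^{k-mn}+
\begin{cases}\kappa Z_L(m)M^a+O(M^{a-\delta}),&m>m_0-1/n,\\ O(M^{k-mn-1}\log M),&m\le m_0-1/n.\end{cases}
\]
\end{enumerate}
The constants may depend on $L$, $m$ and the norm.
\end{thm}
\begin{IEEEproof}
See Section \ref{counting}.
\end{IEEEproof}

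For $d\ge2$, the three growth theorems of \cite{VLL} are all contained in part (a). In $M_n(\C)$, part (a) applies as soon as $n_r\geq2$. Part (b) is the case $n_r=1$, in which all NVD lattices of the same covolume have the same leading term.

\subsection{The lattices of minimal growth}

\begin{thm}\label{rigid}
Let $L\subset V$ be any lattice and let $m>m_0$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\liminf_{M\to\infty}M^{-a}S_L^m(M)<\infty$.
\item[(2)] $L$ is NVD.
\item[(3)] $L$ is of type I or of type II.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Conditions (2) and (3) are compared in Section \ref{closed}, and conditions (1) and (2) in Section \ref{diverge}.
\end{IEEEproof}

\begin{remark}
For every lattice and every real $m>m_0$, the ratio $S_L^m(M)/M^a$ therefore has a limit in $(0,\infty]$. In \cite{VLL} the exponent $2n^2-2n$ was obtained as a lower bound in $M_n(\C)$ from the DMT, for even $m$, and a more direct proof was asked for. The present proof uses no information theory.
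\end{remark}

\subsection{The leading constant}

Let $m>m_0$. Theorem \ref{asym}(a), applied with the norm $\norm{AXB}$, and Lemma \ref{level}(b) give
\begin{equation}\label{transform}
Z_{ALB}(m)=\nu(AB)^{-a-mn}Z_L(m).
\end{equation}
Hence the normalized constant and the normalized minimum determinant,
\[
C_m(L)=\Vol(L)^{(a+mn)/k}Z_L(m),\qquad \md(L)=\Vol(L)^{-n/k}\inf_{0\ne X\in L}|\det X|,
\]
depend only on the equivalence class of $L$. In view of Theorem \ref{rigid}, we put $C_m(L)=\infty$ if $L$ is not NVD.

\begin{thm}\label{finite}
Let $m>m_0$ and $0<c<\infty$.
\begin{enumerate}
\item[(a)] Only finitely many classes of lattices satisfy $C_m(L)\le c$, and only finitely many satisfy $\md(L)\ge c$. In particular, $C_m$ has a positive minimum and $\md$ has a maximum over all lattices in $V$.
\item[(b)] If $m$ is large enough in terms of $V$, every lattice that minimizes $C_m$ maximizes $\md$.
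\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Section \ref{finiteproof}.
\end{IEEEproof}

\section{Corollaries for Division Algebra Codes}\label{orders}

Let $\Lambda\subset V$ be a lattice which is an order in a division algebra. It need not be maximal. Let $\zeta^0_\Lambda(s)=\sum[\Lambda:\mathfrak I]^{-s}$, summed over the nonzero principal left ideals $\mathfrak I$.

\begin{corollary}\label{ordercor}
For $m>m_0$,
\[
Z_\Lambda(m)=\frac{\omega}{d\,\Vol(\Lambda)}\cdot\frac{\zeta_\Lambda^0\big((a+mn)/k\big)}{\Res_{s=1}\zeta^0_\Lambda(s)}.
\]
Suppose moreover that $\Lambda$ is maximal, that the center $F$ is complex quadratic of class number one, and that $n_r\ge2$. Let $e_{\mathfrak p}$ be the local index at the prime $\mathfrak p$. Then, for the Frobenius norm, $S_\Lambda^{2n_r}(M)/M^{2n^2-2n}$ tends to
\[
\frac{\pi^{n^2}}{(n-1)!\,(n^2-n)!\,\Vol(\Lambda)}\cdot
\frac{\zeta_F(n_r)\cdots\zeta_F(n_r+n-1)}{\big(\Res_{s=1}\zeta_F\big)\,\zeta_F(2)\cdots\zeta_F(n)}
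\prod_{\mathfrak p}\prod_{\substack{0<j<n\\ e_{\mathfrak p}\nmid j}}\frac{1-N\mathfrak p^{\,1-n_r-j}}{1-N\mathfrak p^{-j}}.
\]
\end{corollary}
\begin{IEEEproof}
See Section \ref{orderproof}.
\end{IEEEproof}

\begin{exam}
The Golden code \cite{BRV} is a lattice $L=A\Lambda\subset M_2(\C)$ of covolume $1$, where $|\det A|=5^{-1/2}$. The order $\Lambda$ is maximal, has center $\Z[i]$, and is ramified at $2\pm i$ \cite{VHLR}. We have $\Vol(\Lambda)=25$, $\Res_{s=1}\zeta_{\Q(i)}=\pi/4$ and $\zeta_{\Q(i)}(3)=\pi^3\zeta(3)/32$. For the Frobenius norm, Theorem \ref{asym}, the corollary and \eqref{transform} give
\[
S_L^2(M)=2\pi^4M^4\log M+O(M^4),\qquad S_L^4(M)=\tfrac{9}{20}\pi^6\zeta(3)\,M^4+O(M^{4-\delta}).
\]
\end{exam}

\section{Orbits of Lie Groups in the Space of Lattices}\label{tools}

Let $\SL(V)$ be the group of real linear maps of $V$ with determinant one. The lattices of a given covolume form a homogeneous space $\mathcal X\cong\SL_k(\R)/\SL_k(\Z)$. Let $H\subset\SL(V)$ be the group of maps $X\mapsto gXg'$ with $g,g'\in G$. It is connected, semisimple, and generated by unipotent one-parameter subgroups. We use Mahler's compactness criterion, the Borel density theorem and the Borel--Harish-Chandra theorem in their usual forms \cite{Rag}. The deeper results that we need are the following, stated in our setting.

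\begin{thm}[Ratner \cite{Ratner}]\label{ratner}
For every lattice $L$ there is a closed connected group $P$ with $H\subset P\subset\SL(V)$ such that $\overline{HL}=PL$. This orbit carries a $P$-invariant probability measure $\mu_L$.
\end{thm}

\begin{thm}[{Shah \cite[Theorem 1.4]{Shah}}]\label{shah}
Let $h\in H$ be semisimple, and suppose that $U=\{u\in H:h^{-j}uh^j\to1\text{ as }j\to\infty\}$ lies in no proper closed normal subgroup of $H$. Let $\lambda$ be an absolutely continuous probability measure on $U$. Then the image of $\lambda$ under $u\mapsto h^juL$ converges weakly to $\mu_L$.
\end{thm}

\begin{thm}[{Mozes and Shah \cite[Theorem 1.1]{MS}}]\label{ms}
Let $\mu_i$ be probability measures on $\mathcal X$, each invariant and ergodic under a unipotent one-parameter subgroup. Suppose that they converge weakly to a probability measure $\mu$, and let $P$ be the identity component of the stabilizer of $\mu$. Then $\operatorname{supp}\mu$ is a closed $P$-orbit, and there are $g_i\to1$ in $\SL(V)$ with $\operatorname{supp}\mu_i\subset g_i\operatorname{supp}\mu$ for all large $i$.
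\end{thm}

An action on a probability space has a \emph{spectral gap} if the $L^2$ functions of mean zero contain no almost invariant vectors.

\begin{thm}\label{gap}
(a) (See \cite[Introduction]{KS}.) The action of $G$ on its quotient by a discrete subgroup of finite covolume has a spectral gap. So does the action of either factor on $(G\times G)/\Gamma$, if $\Gamma$ is discrete, of finite covolume and irreducible.

(b) (Nevo; see \cite[Theorem 4.1]{GN15}.) For a measure-preserving action of $G$ with a spectral gap there is $0<\theta<1$ such that
\[
\Big\|\int_\Sigma\varphi(g^{-1}\,\cdot\,)\,dg-\vol_G(\Sigma)\int\varphi\Big\|_2\ll\vol_G(\Sigma)^{1-\theta}\norm{\varphi}_2
\]
for all bounded Borel sets $\Sigma\subset G$ and all $\varphi\in L^2$.
\end{thm}

For a function $f$ on $V$ we write $\widehat f(L)=\sum_{0\ne X\in L}f(X)$. If $f$ is lower semicontinuous with values in $[0,\infty]$, then so is $\widehat f$. In that case $\liminf\int\widehat f\,d\mu_i\ge\int\widehat f\,d\mu$ whenever $\mu_i\to\mu$ weakly.

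\section{Proofs of Sections \ref{main} and \ref{orders}}\label{proofs}

\subsection{Closed orbits and the structure of NVD lattices}\label{closed}

Let $\T\subset\SL(V)$ be the group of complex scalars of modulus one if $\K=\C$, and the trivial group otherwise. Put $X_*=\diag(1,\dots,1,0)\in M_d(\K)$.

\begin{lemma}\label{groups}
A closed connected group $P$ with $H\subset P\subset\SL(V)$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $P=H$ or $P=\T H$.
\item[(ii)] $P$ is transitive on $V\setminus\{0\}$.
\item[(iii)] $V=M_2(\C)$ and $P=\SO(q)^\circ$, where $q=\Re(\zeta\det)$ and $|\zeta|=1$.
\end{enumerate}
The identity component of the normalizer of $H$ in $\SL(V)$ is $\T H$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{applie}.
\end{IEEEproof}

\begin{lemma}\label{dichotomy}
Let $P$ be as in Lemma \ref{groups}, and let $PL$ be a closed orbit with a $P$-invariant probability measure $\mu$.
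\begin{enumerate}
\item[(a)] In case (i), $HL$ is closed and $\det(L)$ lies in a discrete subgroup of $\C$. Moreover, for a suitable $F$, the span $\Q L$ is an $F$-vector space and $\det(\Q L)\subset\det(X_0)F$ for every invertible $X_0\in L$.
\item[(b)] In cases (ii) and (iii), $PL$ is not compact. If $O$ is an open neighborhood of $X_*$, $m\ge m_0$ and $f=|\det|^{-m}1_O$, then $\int\widehat f\,d\mu=\infty$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The stabilizer $\Gamma$ of $L$ has finite covolume in $P$. Rationality will refer to the $\Q$-structure $\Q L$ of $V$.

(a) The Lie algebra of the Zariski closure of $\Gamma$ is rational and lies in that of $\T H$. Since $\T$ is compact, Borel density shows that it projects onto the Lie algebra $\mathfrak h$ of $H$. Its derived algebra is therefore $\mathfrak h$, and so $\mathfrak h$ is rational. By Borel--Harish-Chandra, $HL$ has finite volume and is closed.

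It also follows that the commutant of $\mathfrak h$ is rational, as is the space of $H$-invariant real forms of degree $n$. If $\K\ne\C$, that space is spanned by $\det$. Some nonzero multiple of $\det$ is then integral on $L$, which proves the claim.

If $\K=\C$, the commutant is $\C$. Its rational points form a complex quadratic field $F$ which preserves $\Q L$. The invariant forms are spanned by $\Re\det$ and $\Im\det$. Hence $\det=c_1p_1+c_2p_2$, where $p_1,p_2$ are integral on $L$ and $c_1,c_2$ is a real basis of $\C$. So $\det(L)\subset\Z c_1+\Z c_2$. The plane $\Q c_1+\Q c_2$ contains $x^n\det X_0$ for every $x\in F$. As the $n$th powers span $F$ over $\Q$, this plane equals $\det(X_0)F$.

(b) Let $\mathcal C=V\setminus\{0\}$ in case (ii), and $\mathcal C=\{X\neq0:q(X)=0\}$ in case (iii). In both cases $X_*\in\mathcal C$ and $P$ is transitive on $\mathcal C$. In case (iii) this follows from Witt's theorem, because $q$ has signature $(4,4)$ and $\mathcal C$ is connected.

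There is a point $X_1\in L\cap\mathcal C$. In case (iii), Borel density shows that the $\Gamma$-invariant quadratic forms are the multiples of $q$. So $q$ is proportional to a rational form, and it has a rational zero by Meyer's theorem. The matrices $pX_1$, $p\in P$, can be arbitrarily short, and therefore $PL$ is not compact.

Choose $p_0\in P$ with $p_0X_1=X_*$, and a neighborhood $\mathcal N$ of $p_0$ on which $p\mapsto pL$ is injective. Then $\int\widehat f\,d\mu\gg\int_{\mathcal N}f(pX_1)\,dp$. Since $p\mapsto pX_1$ is a submersion onto $\mathcal C$, it suffices to see that $|\det|^{-m}$ is not locally integrable on $\mathcal C$ at $X_*$.

In case (ii), the Schur complement $\lambda\in\K$ of the upper left $(d-1)\times(d-1)$ block is part of a coordinate system at $X_*$, and $|\det|^{m_0}=|D|^\beta$ is comparable to $|\lambda|^\beta$. In case (iii), $|\det|=|\Im(\zeta\det)|$ on $\mathcal C$, and $\Im(\zeta\det)$ is a real coordinate on $\mathcal C$ vanishing at $X_*$. Both integrals diverge for $m\ge m_0$.
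\end{IEEEproof}

\begin{proposition}\label{compact}
If $L$ is NVD, then $HL$ is compact, $\det(L)$ lies in a discrete subgroup of $\C$, and $L$ is of type I or II.
\end{proposition}
\begin{IEEEproof}
Since $H$ preserves $\nu$ and $\nu(X)\ll\norm X$, Mahler's criterion shows that $\overline{HL}$ is compact. By Theorem \ref{ratner} and Lemma \ref{dichotomy}(b) we are in case (i). The first two claims now follow from Lemma \ref{dichotomy}(a).

The remaining step is a form of Waterhouse's theorem \cite{Wat}, and we give a direct argument. Choose an invertible $X_0\in L$ and put $W=\Q X_0^{-1}L$. Then $W$ is an $F$-vector space, $I\in W$ and $\det(W)\subset F$. An $F$-basis $w_1,\dots,w_{n^2}$ of $W$ is a $\C$-basis of $M_n(\C)$.

For $X\in W$ the polynomial $\det(tI-X)$ maps $F$ into $F$. Its coefficients, and hence all $\tr(X^j)$, lie in $F$. Polarizing with $j=2,3$ gives $\tr(XY)\in F$ and $\tr(X^2Y)\in F$ for all $X,Y\in W$. The trace form is nondegenerate, so $X^2\in W$. Thus $W$ is closed under $XY+YX$.

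Let $\gamma\in\operatorname{Aut}(\C/F)$ act on $M_n(\C)$ through the coordinates in the basis $(w_i)$. This is an additive bijection that preserves $XY+YX$. By Herstein's theorem \cite{Her}, such a bijection of a simple ring of characteristic zero is an automorphism or an anti-automorphism. The $\gamma$ that act as automorphisms form a subgroup of index at most two. Its fixed field $E$ has degree at most two over $F$, and contains the coordinates of all products $w_iw_j$. Hence $\D=EW$ is an $E$-algebra with $\D\otimes_E\C=M_n(\C)$. It is therefore central simple of degree $n$.

If $E=F$, then $\D=W$ has no nonzero singular element, and $L$ is of type I. Otherwise a $\gamma$ outside the subgroup restricts to an involution $\tau$ of $\D$ which is nontrivial on $E$ and has fixed set $W$. Let $x\in\D$ be singular. For each $y\in W$, the matrix $xy\tau(x)$ is a singular element of $W$, so it is zero. Thus $x\D\tau(x)=0$, and $x=0$ because $\D$ is simple. So $\D$ is a division algebra and $L$ is of type II.
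\end{IEEEproof}

Since both types are NVD, conditions (2) and (3) of Theorem \ref{rigid} are equivalent.

\subsection{Proof of Theorem \ref{asym}}\label{counting}

Fix an NVD lattice $L$ and a number $t_0>0$ with $\nu>t_0$ on $L\setminus\{0\}$. In this subsection the implied constants may depend on $L$. Let $\mathcal Y=HL$ and $\mu=\mu_L$. Let $\Pi$ be the orthogonal projection of $L^2(\mathcal Y,\mu)$ onto the functions invariant under left multiplication by $G$.

\begin{lemma}\label{mean}
For each $z\in D(L\setminus\{0\})$ there is $w(z)>0$ with the following property. If $f$ is a bounded Borel function with compact support in $V_z$, then $\Pi\widehat f$ is the constant $w(z)\ell_z(f)$.
\end{lemma}
\begin{IEEEproof}
The function $\widehat f$ is bounded on the compact set $\mathcal Y$. Let $\varphi\ge0$ be a left invariant function in $L^2(\mathcal Y)$. Then $f\mapsto\int\widehat f\varphi\,d\mu$ is a left invariant Radon measure on $V_z$. It is thus a multiple of $\ell_z$, and so it is right invariant as well. Consequently $\Pi\widehat f$ is unchanged when $f$ is translated on the right. As $\Pi$ commutes with right translations, $\Pi\widehat f$ is $H$-invariant, hence constant. Taking $\varphi=1$ shows that the constant has the form $w(z)\ell_z(f)$. It is positive if $f\geq0$ is continuous and positive at a point of $L\cap V_z$.
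\end{IEEEproof}

Write $\mathcal Y=(G\times G)/\Gamma$. Either $\Gamma$ is irreducible, or $\mathcal Y$ has a finite cover $G/\Gamma_1\times G/\Gamma_2$ \cite[Chapter V]{Rag}. We apply Theorem \ref{gap} to $\mathcal Y$ in the first case, and to each copy of $G/\Gamma_1$ in the second. In both cases we obtain
\begin{equation}\label{spectral}
\Big\|\int_\Sigma\varphi(g^{-1}\,\cdot\,)\,dg-\vol_G(\Sigma)\,\Pi\varphi\Big\|_2\ll\vol_G(\Sigma)^{1-\theta}\norm{\varphi}_2 .
\end{equation}

The first of our two counts is useful when the determinant is small.

\begin{proposition}\label{small}
There are $K,\eta>0$ such that, for all $M\ge1$ and $z\in D(L\setminus\{0\})$, with $t=|z|^{1/d}$,
\[
N_z(M):=|L\cap V_z\cap M\B|=\kappa w(z)M^a+O(t^KM^{a-\eta}).
\]
In particular $w_L(z)=w(z)$.
\end{proposition}
\begin{IEEEproof}
Let $T=\diag(zt^{1-d},t,\dots,t)\in V_z$, so that $T/t$ is unitary. Let $p=\dim G$. For $\epsilon$ at most a small constant $\epsilon_0$, put
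\[
U_\epsilon=\{u\in G:\norm{u-I}_F<\epsilon,\ \|u^{-1}-I\|_F<\epsilon\},\qquad f=1_{U_\epsilon T}/\vol_G(U_\epsilon).
\]
By \eqref{ball} and Lemma \ref{mean}, $\Pi\widehat f=w(z)t^a$. A lattice in $\mathcal Y$ has $O(t^k)$ points of norm $O(t)$, so $\widehat f\ll\epsilon^{-p}t^k$ on $\mathcal Y$. Taking $\epsilon=\epsilon_0$ shows that $w(z)\ll t^b$.

Let $\Sigma_M=\{g\in G:\norm{gT}\le M\}$, and let $L'=uLu'$ with $u,u'\in U_\epsilon$. For $X\in L\cap V_z$, the set of $g$ with $g^{-1}uXu'\in U_\epsilon T$ has measure $\vol_G(U_\epsilon)$. For these $g$ we have $gT\in uXu'U_\epsilon$, because $T^{-1}U_\epsilon T=U_\epsilon$. Hence $\norm{gT}/\norm X$ lies between $e^{-c\epsilon}$ and $e^{c\epsilon}$, where $c$ depends only on the norm. Summing over $X$ gives
\begin{equation}\label{sandwich}
N_z(e^{-c\epsilon}M)\le\int_{\Sigma_M}\widehat f(g^{-1}L')\,dg\le N_z(e^{c\epsilon}M).
\end{equation}

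These lattices $L'$ form a set of $\mu$-measure $\gg\epsilon^{2p}$. By \eqref{spectral} and the Cauchy--Schwarz inequality, the average of the middle term of \eqref{sandwich} over this set is
\[
w(z)t^a\vol_G(\Sigma_M)+O\big(\epsilon^{-2p}t^k\vol_G(\Sigma_M)^{1-\theta}\big).
\]
By \eqref{ball} and Lemma \ref{level}(c), $\vol_G(\Sigma_M)$ is $O(M^a)$ and equals $(M/t)^a\big(\kappa+O((t/M)^{d/3})\big)$. Applying \eqref{sandwich} with $e^{\pm c\epsilon}M$ in place of $M$, we find
\[
N_z(M)-\kappa w(z)M^a\ll t^bM^a\big(\epsilon+(t/M)^{d/3}\big)+\epsilon^{-2p}t^kM^{a(1-\theta)}.
\]
The choice $\epsilon=\epsilon_0M^{-a\theta/(2p+1)}$ finishes the proof.
\end{IEEEproof}

The second count is useful when the determinant is large. For $t\ge t_0$ consider the region $\{X:t_0<\nu(X)\le t,\ \norm X\le M\}$. Let $N(t,M)$ be the number of points of $L$ in it, and let $v(t,M)$ be its volume divided by $\Vol(L)$.

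\begin{proposition}\label{large}
Uniformly in $t\ge t_0$ and $M>0$, we have $N(t,M)=v(t,M)+O(t^{b-1}M^a)$.
\end{proposition}
\begin{IEEEproof}
Since $b\ge2$, a dyadic decomposition reduces the claim to a shell $s<\nu\le s'$ with $t_0\le s<s'\le2s$, where we need the error $O(s^{b-1}M^a)$.

Let $R$ be the cone of invertible $X\in V$ with $\norm X_F\le2\sqrt n\,\nu(X)$. Every invertible $X$ is the product of an element of $G$, a positive scalar and a unitary matrix. Therefore $c_0=\int_G1_R(g^{-1}X)\,dg$ is a positive finite constant, independent of $X$. Put
\[
Q_g=\{X\in R:s<\nu(X)\le s',\ \norm{gX}\le M\}.
\]
By Fubini's theorem, the number of points of $L$ in the part of the shell inside $M\B$, and the volume of that part, are respectively
\[
\frac1{c_0}\int_G|g^{-1}L\cap Q_g|\,dg\qquad\text{and}\qquad\frac1{c_0}\int_G\vol(Q_g)\,dg.
\]

The set $R_1=R\cap\{\nu\le1\}$ is fixed, bounded and semialgebraic. The set $Q_g$ is the intersection of $s'R_1\setminus sR_1$ with a convex set of diameter $O(s)$. So the points within any fixed distance of $\partial Q_g$ occupy a volume $O(s^{k-1})$, uniformly in $g$ and $M$. The lattices $g^{-1}L$ lie in the compact set $\mathcal Y$, so they have fundamental domains of uniformly bounded diameter. Hence
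\[
|g^{-1}L\cap Q_g|=\vol(Q_g)/\Vol(L)+O(s^{k-1}).
\]
All singular values of a matrix $X\in Q_g$ are comparable to $s$. Writing $g=(gX)X^{-1}$, we see that $Q_g$ is empty unless $\norm g\ll M/s$. By \eqref{ball} such $g$ have measure $O((M/s)^a)$. The total error is $O(s^{k-1-a}M^a)=O(s^{b-1}M^a)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{asym}]
Define $\mathcal E(t)$, for $t\ge t_0$, by
\[
\sum_{|z|\le t^d}w(z)=\frac{\omega(t^b-t_0^b)}{\Vol(L)}+\mathcal E(t).
\]
By Proposition \ref{compact} the sum has $O(t^{2n})$ terms. By Lemma \ref{level},
\[
v(t,M)=\frac{M^a}{\Vol(L)}\int_{t_0^d<|z|\le t^d}\ell_{z/M^d}(\B)\,dz=\frac{\kappa\omega(t^b-t_0^b)}{\Vol(L)}M^a+O(t^{b+d/3}M^{a-d/3}).
\]
We sum Proposition \ref{small} over $z$, then enlarge $K$ and decrease $\eta$ if necessary. The result is
\[
N(t,M)-v(t,M)=\kappa\mathcal E(t)M^a+O(t^KM^{a-\eta}).
\]
Letting $M\to\infty$ and comparing with Proposition \ref{large} gives $\mathcal E(t)\ll t^{b-1}$. Thus, for $M\ge1$,
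\begin{equation}\label{both}
N(t,M)-v(t,M)-\kappa\mathcal E(t)M^a\ll M^a\min\{t^KM^{-\eta},\,t^{b-1}\}.
\end{equation}

Put $\sigma=mn$, so that $m=m_0$ means $\sigma=b$. By partial summation, $Z_L(m)$ converges for $\Re\sigma>b$ and
\begin{equation}\label{zeta}
Z_L(m)=\frac{\omega b\,t_0^{b-\sigma}}{\Vol(L)(\sigma-b)}+\Phi(\sigma),\qquad\Phi(\sigma)=\sigma\int_{t_0}^\infty\mathcal E(t)\,t^{-\sigma-1}dt.
\end{equation}
The function $\Phi$ is holomorphic for $\Re\sigma>b-1$. This gives the continuation.

For real $\sigma>0$ we have $\nu^{-\sigma}=\sigma\int_\nu^\infty t^{-\sigma-1}dt$, and therefore
\begin{equation}\label{split}
S_L^m(M)=\mathcal V(M)+\sigma\int_{t_0}^\infty\big(N(t,M)-v(t,M)\big)t^{-\sigma-1}dt,
\end{equation}
where $\mathcal V(M)=\Vol(L)^{-1}\int_{\nu(X)>t_0,\,\norm X\le M}\nu(X)^{-\sigma}dX$.

Consider the last term of \eqref{split}. If $\sigma>b-1$, we use the first bound in \eqref{both} for $t\le M^{\eta/(2K)}$ and the second for larger $t$. The term is then $\kappa\Phi(\sigma)M^a+O(M^{a-\delta})$ for some $\delta>0$. If $\sigma\le b-1$, note that $N-v$ is constant in $t$ once $t$ exceeds a fixed multiple of $M$. Proposition \ref{large} gives $N-v\ll M^a\min\{t,M\}^{b-1}$, so the term is $O(M^{k-\sigma-1}\log M)$.

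It remains to evaluate $\mathcal V(M)$. Let $\bar\ell(u)$ be the average of $\ell_z(\B)$ over $|z|=u^d$, and put $r=t_0/M$. Rescaling and Lemma \ref{level}(a) give
\[
\mathcal V(M)=\frac{\omega b\,M^{k-\sigma}}{\Vol(L)}\int_r^\infty\bar\ell(u)\,u^{b-\sigma-1}du .
\]
By Lemma \ref{level}(c), $\bar\ell$ vanishes for large $u$, and $\bar\ell(u)=\kappa+O(u^\delta)$ for all $u>0$ if $0<\delta\le d/3$. For small $\delta$ it follows that
\[
\int_r^\infty\bar\ell(u)\,u^{b-\sigma-1}du=
\begin{cases}
\dfrac{\kappa\,r^{b-\sigma}}{\sigma-b}+O(r^{b-\sigma+\delta}),&\sigma>b,\\[2mm]
\kappa\log(1/r)+\text{const}+O(r^\delta),&\sigma=b,\\[1mm]
\dfrac{I_m}{\omega b}+\dfrac{\kappa\,r^{b-\sigma}}{\sigma-b}+O(r^{b-\sigma+\delta}),&\sigma<b.
\end{cases}
\]
In the last case we subtracted the integral over $(0,r)$ from the convergent integral over $(0,\infty)$, whose value is $I_m/(\omega b)$. Finally, $M^{k-\sigma}r^{b-\sigma}=t_0^{b-\sigma}M^a$. Substituting in \eqref{split} and using \eqref{zeta} gives (a), (b) and (c).
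\end{IEEEproof}

\subsection{End of the proof of Theorem \ref{rigid}}\label{diverge}

Theorem \ref{asym}(a) shows that (2) implies (1). Suppose that $L$ is not NVD, and write $\overline{HL}=PL$. In case (i) of Lemma \ref{groups}, $\det(L)$ lies in a discrete group. Then $L$ contains a nonzero singular matrix, and $S_L^m(M)=\infty$ for large $M$. So assume case (ii) or (iii).

Use blocks of sizes $d-1$ and $1$. Let $O$ be a bounded open neighborhood of $X_*$ on which the upper left block has a bounded inverse, and let $f=|\det|^{-m}1_O$. Put $\alpha=\diag(\frac12,\dots,\frac12,2^{d-1})\in G$ and $h(X)=\alpha X\alpha$. The group $U$ of Theorem \ref{shah} consists of the maps
\[
u_{x,y}(X)=\begin{pmatrix}I&0\\x&1\end{pmatrix}X\begin{pmatrix}I&y\\0&1\end{pmatrix},\qquad x,y\in\K^{d-1},
\]
and it meets both factors of $H$ nontrivially. By Theorem \ref{shah} and Lemma \ref{dichotomy}(b),
\begin{equation}\label{infinite}
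\int_{|x|,|y|\le1}\widehat f(h^ju_{x,y}L)\,dx\,dy\longrightarrow\infty\qquad(j\to\infty).
\end{equation}

In terms of the blocks of $X$,
\[
h^ju_{x,y}(X)=\begin{pmatrix}4^{-j}X_{11}&2^{(d-2)j}(X_{11}y+X_{12})\\2^{(d-2)j}(xX_{11}+X_{21})&*\end{pmatrix}.
\]
Suppose that this matrix lies in $O$ for some $|x|,|y|\le1$. Then $\norm X\le c\,4^j$ for a constant $c$, and $X_{11}^{-1}=O(4^{-j})$. For a given $X$, each of $x$ and $y$ is therefore confined to a ball of radius $O(2^{-dj})$, whose volume is $O(2^{-aj})$. Since $H$ preserves determinants, the integral in \eqref{infinite} is $O\big(4^{-aj}S_L^m(c\,4^j)\big)$. As $S_L^m$ is nondecreasing, we conclude that $M^{-a}S_L^m(M)\to\infty$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{finite}}\label{finiteproof}

All lattices in this subsection have covolume one, and the implied constants do not depend on the lattice. Let $O\subset V$ be a bounded open set containing $0$ and $X_*$, and put $f=|\det|^{-m}1_O$. For an NVD lattice, Lemma \ref{mean} gives
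\begin{equation}\label{siegel}
\int\widehat f\,d\mu_L=\sum_zw_L(z)\,|z|^{-mn/d}\,\ell_z(O).
\end{equation}
By Lemma \ref{level}, $\ell_z(O)$ is bounded in $z$.

\begin{lemma}\label{isolation}
For each $c<\infty$, the NVD lattices with $\int\widehat f\,d\mu_L\le c$ fall into finitely many equivalence classes.
\end{lemma}
\begin{IEEEproof}
Suppose that $L_1,L_2,\dots$ satisfy the bound and are pairwise inequivalent. If a lattice $L'$ contains a sufficiently short $X\ne0$, then $\widehat f(L')\gg\norm X^{-mn}$. By Markov's inequality and Mahler's criterion, the measures $\mu_{L_i}$ are tight. We may therefore assume that they converge to an $H$-invariant probability measure $\mu$, and then $\int\widehat f\,d\mu\le c$.

Each $\mu_{L_i}$ is the invariant measure on the compact orbit $HL_i$. By Moore's theorem \cite{Moore}, it is ergodic under any unipotent one-parameter subgroup of $H$ that is nontrivial in both factors. Theorem \ref{ms} gives a connected group $P\supset H$, a closed orbit $PL_\infty$ carrying $\mu$, and $g_i\to1$ with $HL_i\subset g_iPL_\infty$ for large $i$. Lemma \ref{dichotomy}(b) forces $P\subset\T H$.

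The connected group $g_i^{-1}Hg_i$ has an orbit inside $PL_\infty$. Comparing tangent spaces gives $g_i^{-1}Hg_i\subset P$. Passing to commutator subgroups, we see that $g_i$ normalizes $H$. Since $g_i\to1$, Lemma \ref{groups} gives $g_i\in\T H$ for large $i$. All these $L_i$ lie in $\T HL_\infty$ and are equivalent, which is a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{finite}]
(a) By \eqref{siegel} we have $\int\widehat f\,d\mu_L\ll C_m(L)$. If $\md(L)\ge c$, then the nonzero points of every lattice in $HL$ have determinant and norm bounded below in terms of $c$. So $\widehat f$ is bounded on $HL$ in terms of $c$. In both cases Lemma \ref{isolation} applies. The extrema exist because each of the three spaces contains a lattice of type I.

(b) Let $L^*$ attain the maximum $\Delta$ of $\md$, and put $m_1=m_0+1$. For every NVD lattice $L$, the quantity $\md(L)^mC_m(L)$ decreases to a positive limit as $m\to\infty$. If $L$ minimizes $C_m$ for some $m\ge m_1$, then
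\[
\sum_{|z|^{n/d}<\Delta}w_L(z)\Big(\frac{\Delta}{|z|^{n/d}}\Big)^{m_1}\le\Delta^mC_m(L)\le\Delta^mC_m(L^*)\le\Delta^{m_1}C_{m_1}(L^*).
\]
Apply \eqref{siegel} and Lemma \ref{isolation} with the exponent $m_1$ and with $O\subset\{|\det|<\Delta\}$. They show that the minimizers for all $m\geq m_1$ together lie in finitely many classes. For any of these classes with $\md(L)<\Delta$, the ratio $C_m(L)/C_m(L^*)$ tends to infinity. Such a class does not minimize $C_m$ for large $m$.
\end{IEEEproof}

\subsection{Proof of Corollary \ref{ordercor}}\label{orderproof}

The group $\Lambda^1=\Lambda\cap G$ is cocompact in $G$ and has finite index in the unit group $\Lambda^*$ \cite{Kl}. The measure $\mu_\Lambda$ is the image of the invariant probability measure on $(G/\Lambda^1)^2$ under $(g,g')\mapsto g\Lambda g'^{-1}$. We unfold the integral over $g$ and use \eqref{ball}. This gives
\[
w_\Lambda(z)=\frac{|\Lambda^1\backslash(\Lambda\cap V_z)|}{\vol_G(G/\Lambda^1)}\,|z|^{-a/d}.
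\]
Since $[\Lambda:\Lambda x]=\nu(x)^k$, the function $Z_\Lambda(m)$ is a constant multiple of $\zeta_\Lambda^0(s)$, where $s=(a+mn)/k$. By \eqref{zeta}, its residue in the variable $s$ at $s=1$ is $\omega b/(k\Vol(\Lambda))=\omega/(d\Vol(\Lambda))$. This determines the constant and proves the first formula.

Under the further hypotheses, every left ideal is principal by Eichler's theorem \cite[\S34]{Reiner}. Hey's formula \cite[p.~175]{BR} then reads
\[
\zeta^0_\Lambda(s)=\prod_{j=0}^{n-1}\zeta_F(ns-j)\prod_{\mathfrak p}\prod_{0<j<n,\ e_{\mathfrak p}\nmid j}(1-N\mathfrak p^{\,j-ns}).
\]
For $m=2n_r$ we have $ns=n+n_r-1$. The second formula follows on replacing $j$ by $n-j$ in the last product and inserting Lemma \ref{level}(d). \hfill\IEEEQED

\section{Concluding Remarks and Open Problems}

Above the critical power, the limit of $S_L^m(M)/M^a$ is now determined for every full lattice in the three matrix spaces. Some questions remain. We have not tried to find the best exponent $\delta$. The proof of Theorem \ref{finite} is not effective, so it does not identify the optimal lattices. In particular, we do not know whether a lattice of type II can be optimal. Lattices spanning other subspaces of $M_n(\C)$, such as those of multi-block codes, are not covered.

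\appendices

\section{Measures on the Level Sets of the Determinant}\label{applevel}

We prove Lemma \ref{level}. Write $X=(Y\,|\,x)$, where $x\in\K^d$ is the last column. Let $r_j$ be the distance from the $j$th column of $Y$ to the right $\K$-span of the preceding ones, and put $J=r_1\cdots r_{d-1}$. Each $r_j$ is the length of a component in a real space of dimension $\beta(d-j+1)\ge2\beta$. Integrating one column at a time, from the last to the first, shows that $J^{-s}$ is locally integrable for $s<2\beta$.

If $J\ne0$, write $x=y+u\lambda$, where $y$ is in the column span of $Y$, $u$ is a unit normal to that span, and $\lambda\in\K$. For $\K=\R,\C$ we choose $u$ so that $D(X)=J\lambda$. For $\K=\Hh$ we have $D(X)=J|\lambda|$ for every $u$. Define
\[
\ell_z(f)=\iint f\big(Y\,|\,y+uz/J\big)\,J^{-\beta}\,dy\,dY,
\]
with an additional average over the unit normals $u$ if $\K=\Hh$.

The integral formula in (a) is the substitution $\lambda=z/J$. If $f$ has compact support, then $Y$ and $y$ stay in a bounded set that does not depend on $z$. Hence $\ell_z$ is a Radon measure, $\ell_z(\B)$ is bounded, and the continuity in (a) follows from dominated convergence. Clearly $\kappa>0$, and $V_z$ misses $\B$ for large $|z|$.

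For (b), take $f\in C_c(V)$ and integrate both sides against a test function of $z$. The results agree by (a), because $X\mapsto AXB$ multiplies $dX$ by $\nu(AB)^k$ and $z\mapsto D(AB)z$ multiplies $dz$ by $\nu(AB)^b$. By continuity, (b) holds for every $z$. In particular $\ell_0(r\B)=\kappa r^a$.

For (c), we may assume that $|z|$ is small. The region $J\le|z|^{2/3}$ contributes $O(|z|^{1/3})$ to both $\ell_z(\B)$ and $\ell_0(\B)$, since $J^{-\beta-1/2}$ is locally integrable. Outside that region, $(0\,|\,uz/J)$ has norm at most $\epsilon=O(|z|^{1/3})$. Therefore
\[
\kappa(1-\epsilon)^a-O(|z|^{1/3})\le\ell_z(\B)\le\kappa(1+\epsilon)^a+O(|z|^{1/3}).
\]

For (d), we compute $\ell_0(e^{-\pi\norm X_F^2})$ in two ways. By homogeneity it is $\kappa\,\pi^{-(n^2-n)}(n^2-n)!$. By the definition it is
\[
\prod_{j=2}^n\int_{\C^j}|x|^{-2}e^{-\pi|x|^2}dx=\frac{\pi^{n-1}}{(n-1)!}.
\]
Equating the two values gives $\kappa$. \hfill\IEEEQED

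\section{The Lie Algebras Between $\mathfrak h$ and $\mathfrak{sl}(V)$}\label{applie}

We prove Lemma \ref{groups}. The Lie algebra $\mathfrak p$ of $P$ is a real $H$-submodule of $\mathfrak{sl}(V)$.

Let $\K=\R$ or $\Hh$. Then $V\otimes_\R\C=M_n(\C)$, and the complexification of $\mathfrak{sl}(V)/\mathfrak h$ is the irreducible module $\mathfrak{sl}_n(\C)\otimes\mathfrak{sl}_n(\C)$. So $P=H$ or $P=\SL(V)$.

Let $\K=\C$. Then
\begin{equation}\label{decomp}
\mathfrak{sl}(V)=\mathfrak h\oplus i\R\oplus\mathfrak c\oplus\mathfrak a,
\end{equation}
where $\mathfrak c=\mathfrak{sl}_n(\C)\otimes_\C\mathfrak{sl}_n(\C)$ consists of complex linear maps and $\mathfrak a$ is the space of all antilinear maps. If $\mathsf S=\C^n$ is the standard representation of $G$, then
\[
\mathfrak a\cong(\mathsf S\otimes\overline{\mathsf S}^{\,*})\boxtimes(\mathsf S^*\otimes\overline{\mathsf S}).
\]
Both $\mathfrak c$ and $\mathfrak a$ are irreducible complex representations of the real Lie group $G\times G$. Both factors act nontrivially on each of them, and their dimensions differ. Hence no two summands in \eqref{decomp} share a real constituent, and $\mathfrak p$ is the sum of its intersections with them.

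A proper nonzero real submodule of an irreducible complex representation is a real form of it. One can exist only if the representation is isomorphic to its conjugate. This never happens for the holomorphic representation $\mathfrak c$. It happens for $\mathfrak a$ only if $\mathsf S\cong\mathsf S^*$, that is, if $n=2$.

If $\mathfrak p$ meets both $\mathfrak c$ and $\mathfrak a$ trivially, we have case (i). If $\mathfrak p\supset\mathfrak c$, then $P$ contains $\SL_{n^2}(\C)$. If $\mathfrak p\supset\mathfrak a$, then $\mathfrak p$ contains the nonzero ideal $\mathfrak a+[\mathfrak a,\mathfrak a]$ of the simple algebra $\mathfrak{sl}(V)$, so $P=\SL(V)$. Both possibilities give case (ii).

In the remaining case $n=2$ and $\mathfrak p\cap\mathfrak a$ is a real form of $\mathfrak a$. The algebra $\mathfrak{so}(\Re\det)$ contains $\mathfrak h$ and has dimension $28$. Its complex linear elements preserve $\det$, so they form $\mathfrak{so}_4(\C)=\mathfrak h$, of real dimension $12$. Thus $\mathfrak{so}(\Re\det)=\mathfrak h\oplus\mathfrak m$, where $\mathfrak m$ has dimension $16$ and is a real form of $\mathfrak a$. By Schur's lemma, $\mathfrak p\cap\mathfrak a=\lambda^2\mathfrak m$ for some $\lambda\in\T$. Conjugation by $\lambda$ fixes $\mathfrak h$ and multiplies antilinear maps by $\lambda^2$. Hence $\mathfrak p\supset\mathfrak{so}(q)$ with $q=\Re(\lambda^{-2}\det)$. The quotient $\mathfrak{sl}(V)/\mathfrak{so}(q)$ is the irreducible module of trace-free symmetric tensors. So $P$ is $\SO(q)^\circ$ or $\SL(V)$.

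Finally, the Lie algebra of the normalizer of $H$ is the preimage of the $H$-fixed vectors in $\mathfrak{sl}(V)/\mathfrak h$. By the decompositions above it is $\mathfrak h\oplus i\R$ if $\K=\C$, and $\mathfrak h$ otherwise. \hfill\IEEEQED

\end{document}
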